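\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\IN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cR}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CE}{\mathrm{CE}}
\newcommand{\syd}{\mathbin{\Delta}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}

\title{A direct proof of the Weihrauch--Tavana classification\\ of representations of measurable sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Weihrauch and Tavana classified a family of representations of the measurable sets for a computable $\sigma$-finite measure. We give a short, self-contained proof of their classification. A single identity expresses the local distance between a set and a ring element by measures of intersections. It shows that the representations are well-defined, and it produces Cauchy names for both metrics involved by a plain search. The reduction to sets of finite measure and the gluing of local approximations disappear, and partitions no longer have to be majorising. One equivalence asserted in the original article is false in general. We determine the measures for which it holds.
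\end{abstract}

\section{Introduction}\label{sec1}

Computable measure theory needs a way of presenting a measurable set to a machine. One can supply simple sets that approximate it in some metric, or one can supply bounds for the measures of its intersections with simple sets. Representations of measurable sets were studied by Wu and Ding \cite{WD05,WD06} and by Wu \cite{Wu10}; see \cite{Rut20} for a survey of the field.

Weihrauch and Tavana \cite{WT14} compared representations of both kinds. Their main result, which is spread over Theorems~4.8, 5.3, 6.4, 6.5 and Corollary~6.6 of their article, is a classification into four classes of admissible representations:
\[
\zeta_+\equiv\ov\zeta_+,\qquad
\zeta_-\equiv\ov\zeta_-,\qquad
\zeta\equiv\ov\zeta\equiv\ov\xi_C,\qquad
\xi\equiv\xi_+\equiv\xi_C .
\]
It includes the degree of unsolvability of the translations between the first three classes, and a criterion for the last two to coincide. We prove all of this from one identity, one inequality and an approximation lemma. No result of \cite{WT14} is used.

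Our statements differ from the published ones in two places. First, the barred representations depend on a partition of the space, and in \cite{WT14} they are identified with the unbarred ones only for ``majorising'' partitions. We need no such hypothesis. Second, \cite[Theorem~5.3]{WT14} puts a further representation $\xi_-$ into the fourth class. This clause is false in general: we prove that it holds iff the total measure is finite and computable.

Section~\ref{sec2} fixes the terminology, and Section~\ref{sec3} contains the measure theory. Section~\ref{sec4} treats $\zeta_+$, $\zeta_-$ and $\zeta$. Section~\ref{sec5} treats the sets of finite measure. Section~\ref{sec6}, which does not depend on Section~\ref{sec5}, treats partitions and the metric on the whole $\sigma$-algebra. In Section~\ref{sec7} we deduce admissibility and compare the proof with earlier work.

\section{Computing with names}\label{sec2}

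We follow the terminology of \cite{Wei00}. A representation of $X$ is a partial surjection $\delta$ from $\Sigma^\omega$ to $X$, where $\Sigma$ is a finite alphabet, and $p$ is called a name of $\delta(p)$. We write $\gamma\leq\delta$ if a machine converts every $\gamma$-name into a $\delta$-name of the same object, and $\gamma\equiv\delta$ if also $\delta\leq\gamma$. A \emph{list} is an enumeration in arbitrary order, with pauses and repetitions allowed.

To compute a real number \emph{from below} (\emph{from above}) is to list all its strict rational lower (upper) bounds. To \emph{compute} it is to do both, or equivalently to approximate it with any prescribed error. For families of numbers all this is meant uniformly in the indices. Addition preserves the direction of the bounds and negation reverses it. Countable suprema and series of non-negative terms preserve computability from below.

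A computable metric space is a metric space $(M,d)$ with a dense subset $D$, named by the words of a recursive set, such that $d$ is computable on $D\times D$. A Cauchy name of $x$ is a sequence $(s_k)$ in $D$ with limit $x$ and $d(s_k,s_l)\leq2^{-k}$ for $k<l$. For every rational $\eps>0$ it provides some $s\in D$ with $d(x,s)<\eps$. Conversely (cf.\ \cite[Section~2.4]{HR09}):
\begin{equation}\label{search}
\text{if the $d(x,s)$, $s\in D$, are given from above, a Cauchy name of $x$ can be computed.}
\end{equation}
Indeed, search for $s_k\in D$ with $d(x,s_k)<2^{-k-1}$.

For functions on represented sets, $f\leq_W g$ means that there are computable $H,K$ such that $p\mapsto H(p,\Gamma(K(p)))$ realizes $f$ on names whenever $\Gamma$ realizes $g$. If $H$ does not use its first argument, we write $f\leq_{sW}g$ \cite{BG11}. The problem $\CE$ is to turn a list of a subset of $\IN$ into a list of its complement.

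\section{Tools from measure theory}\label{sec3}

Throughout, $\cR$ is a countable ring of sets with union $\Omega$, $\cA$ is the $\sigma$-algebra it generates, and $\mu$ is a measure on $\cA$ that is finite on $\cR$. The letters $R,S,T$ always denote elements of $\cR$. Let $\cA^f$ consist of the sets of finite measure. We write $[A]$ for the class of $A$ modulo null sets, and $[\cA]$, $[\cA^f]$, $[\cR]$ for the corresponding sets of classes. The distance of $A$ and $B$ inside $G\in\cA$ is
\[ d_G(A,B):=\mu(G\cap(A\syd B)). \]
It satisfies the triangle inequality. If $\mu(G\cap A)<\infty$, then
\begin{align}
d_G(A,S)&=\mu(G\cap A)+\mu(G\cap S)-2\mu(G\cap S\cap A),\label{ident}\\
d_G(A,S)&\geq|\mu(H\cap A)-\mu(H\cap S)|\qquad\text{for measurable }H\subseteq G.\label{ineq}
\end{align}
Both follow by integrating $1_{A\syd S}=1_A+1_S-2\cdot1_{S\cap A}=|1_A-1_S|$. We use \eqref{ident} to get distances from measures, and \eqref{ineq} to get measures from distances.

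\begin{lem}\label{dense}
Let $A\in\cA$. If $G\in\cR$, or if $G=\Omega$ and $A\in\cA^f$, then $\inf_S d_G(A,S)=0$.
\end{lem}

\begin{proof}
For $G\in\cR$ let $\cC$ be the closure of $\cR$ in the pseudometric space $(\cA,d_G)$. It is an algebra, because
\[ d_G(A^c,G\setminus S)=d_G(A,S),\qquad d_G(A\cup B,S\cup T)\leq d_G(A,S)+d_G(B,T). \]
As $\mu(G)<\infty$, a countable union is the $d_G$-limit of its finite partial unions. So the closed set $\cC$ is a $\sigma$-algebra, that is, $\cC=\cA$. For $A\in\cA^f$ use $d_\Omega(A,R\cap S)=\mu(A\setminus R)+d_R(A,S)$: choose $R$ to make the first term small, and then $S$ to make the second small.
\end{proof}

In particular, \emph{the numbers $\mu(R\cap A)$ determine $[A]$}. For if they agree for $A$ and $B$, then $d_R(A,S)=d_R(B,S)$ by \eqref{ident}. Hence $d_R(A,B)\leq2\inf_S d_R(A,S)=0$ for each of the countably many $R$.

\section{The three basic representations}\label{sec4}

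The definitions in this and the next two sections are those of \cite{WT14}. From now on $\mu$ is a \emph{computable measure on a computable $\sigma$-algebra} $(\Omega,\cA,\cR,\alpha)$. This means that $\alpha$ is a notation of $\cR$ with recursive domain for which union, difference and $R\mapsto\mu(R)$ are computable. Intersection is then computable too. In algorithms and lists, ring elements stand for their $\alpha$-names.

\begin{defi}
A $\zeta_+$-name, $\zeta_-$-name or $\zeta$-name of $[A]\in[\cA]$ is a list of all true inequalities of the form
\[ a<\mu(R\cap A),\qquad \mu(R\cap A)<b\qquad\text{or}\qquad a<\mu(R\cap A)<b, \]
respectively. Here $a,b$ are rational, and an inequality is coded by $R$ and the bounds.
\end{defi}

By Section~\ref{sec3} a name determines $[A]$. A $\zeta$-name amounts to a $\zeta_+$-name together with a $\zeta_-$-name. Since
\begin{equation}\label{dual}
\mu(R\cap A^c)=\mu(R)-\mu(R\cap A),
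\end{equation}
complementation computably exchanges $\zeta_+$ with $\zeta_-$ and preserves $\zeta$. The variants $\zeta'_+,\zeta'_-,\zeta'$ of \cite{WT14} list upper, lower and two-sided bounds of the $\mu(R\setminus A)$, so by \eqref{dual} they are equivalent to $\zeta_+,\zeta_-,\zeta$.

\begin{thm}\label{degree}
Put $\zeta_0:=\zeta$, and let $\id_{xy}$ be the identity from $([\cA],\zeta_x)$ to $([\cA],\zeta_y)$.
\begin{enumerate}
\item We have $\id_{+-}\leq_{sW}\id_{+0}\leq_{sW}\CE$ and $\id_{+0}\leq_W\id_{+-}$. The same holds with $+$ and $-$ exchanged.
\item For some computable probability measure, each of $\id_{+-}$, $\id_{+0}$, $\id_{-+}$, $\id_{-0}$ is $sW$-equivalent to $\CE$.
\end{enumerate}
\end{thm}

\begin{proof}
Complementation gives $\id_{-+}\equiv_{sW}\id_{+-}$ and $\id_{-0}\equiv_{sW}\id_{+0}$, so we consider only $\zeta_+$-names as inputs.

(1) Dropping the lower bounds from the answer shows $\id_{+-}\leq_{sW}\id_{+0}$. Merging the answer with the input shows $\id_{+0}\leq_W\id_{+-}$. Given a $\zeta_+$-name $p$ of $[A]$, apply $\CE$ to the disjoint union, coded in $\IN$, of
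\[ \{(a,R)\mid a<\mu(R\cap A)\}\qquad\text{and}\qquad\{(n,c)\in\IN\times\Sigma\mid p(n)\neq c\}. \]
The answer lists the pairs with $a\geq\mu(R\cap A)$, which yield all upper bounds. It also lists the graph of $p$, which yields all lower bounds. So $\id_{+0}\leq_{sW}\CE$.

(2) Let $\cR$ be the ring of finite subsets of $\IN$, canonically named, and let $\mu(\{i\}):=2^{-i-1}$. Then
\[ i\in A\iff\mu(\{i\}\cap A)>0,\qquad\qquad\mu(R\cap A)=\sum_{i\in R\cap A}\mu(\{i\}). \]
Hence $\zeta_+$-names of $[A]$ and lists of $A$ can be computed from each other. By \eqref{dual}, so can $\zeta_-$-names of $[A]$ and lists of $A^c$. Thus $\id_{+-}\equiv_{sW}\CE$, and (1) gives the rest.
\end{proof}

\section{Sets of finite measure}\label{sec5}

By Lemma~\ref{dense}, $([\cA^f],d_\Omega)$ with the dense set $[\cR]$ is a computable metric space. A superscript $f$ denotes the restriction of a representation to $[\cA^f]$.

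\begin{defi}
Let $\xi_C$ be the Cauchy representation of this space. For $A\in\cA^f$,
\begin{enumerate}
\item a $\xi_+$-name of $[A]$ is a $\zeta_+$-name together with $\mu(A)$ given from above;
\item a $\xi_-$-name of $[A]$ is a $\zeta_-$-name together with $\mu(A)$ given from below;
\item a $\xi$-name of $[A]$ is a $\zeta$-name together with $\mu(A)$ given from both sides.
\end{enumerate}
\end{defi}

The first two clauses of \cite[Theorem~5.3]{WT14} say only that the two components can be read off from these names. The other two, with the claim about $\xi_-$ corrected, are contained in the next theorem.

\begin{thm}\label{finite}\leavevmode
\begin{enumerate}
\item $\xi_C\equiv\xi_+\equiv\xi\leq\zeta^f\leq\xi_-$.
\item The following are equivalent: \textup{(a)} $\mu(\Omega)$ is finite and computable; \textup{(b)} $\xi_-\equiv\xi$; \textup{(c)}~$\zeta^f\equiv\xi$.
\end{enumerate}
\end{thm}

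\begin{proof}
(1) Clearly $\xi\leq\xi_+$ and $\xi\leq\zeta^f$, and $\zeta^f\leq\xi_-$ because $\mu(A)=\sup_R\mu(R\cap A)$. By \eqref{ident}, a $\xi_+$-name gives all $d_\Omega(A,S)$ from above, so $\xi_+\leq\xi_C$ by \eqref{search}. A $\xi_C$-name provides $S$ with $d_\Omega(A,S)<\eps$. By \eqref{ineq}, the computable numbers $\mu(S)$ and $\mu(R\cap S)$ are within $\eps$ of $\mu(A)$ and $\mu(R\cap A)$. So $\xi_C\leq\xi$.

(2) Assume (a). By \eqref{dual} and $\mu(A^c)=\mu(\Omega)-\mu(A)$, a $\xi_-$-name of $[A]$ gives a $\xi_+$-name of $[A^c]$. Convert it into a $\xi$-name by (1), and complement again. This proves (b). By (1), (b) implies (c).

Assume (c), and let $\eps>0$ be rational. Run the translation from $\zeta^f$ to $\xi$ on a computable name of $[\emptyset]$ until it lists $\eps$ as an upper bound for the measure. Let $G$ be the union of the ring elements in the finitely many entries it has begun to read. These entries are also true for each set $R\setminus G$, so the input read so far extends to a name of that set. Hence $\mu(R\setminus G)<\eps$ for all $R$. It follows that $\mu(G)\leq\mu(\Omega)\leq\mu(G)+\eps$. Since $G$ was computed from $\eps$, (a) holds.
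\end{proof}

\begin{exa}[the classes are distinct]\label{five}
Take counting measure on $\IN$, with the ring of finite sets. By Theorem~\ref{finite}, $\zeta^f\not\leq\xi$ and $\xi_-\not\leq\xi$; the latter refutes the clause $\xi_-\equiv\xi$ of \cite{WT14}. Three more reductions fail, because each output entry depends on only a finite part of the input.
\begin{itemize}
\item $\zeta_+^f\not\leq\zeta_-^f$. Every prefix of a $\zeta_+$-name of $[\emptyset]$ also fits $\{0\}$, so $\mu(\{0\}\cap A)<1$ can never be listed.
\item $\xi_-\not\leq\zeta_+^f$. Every prefix of a $\xi_-$-name of $[\{0\}]$ also fits $\{n\}$ for large $n$, so $0<\mu(\{0\}\cap A)$ can never be listed.
\item $\zeta_-^f\not\leq\xi_-$. Every prefix of a $\zeta_-$-name of $[\{0\}]$ also fits $\emptyset$, so $0<\mu(A)$ can never be listed.
\end{itemize}
Since $\xi\leq\zeta^f\leq\zeta_+^f$ and $\zeta^f\leq\xi_-\leq\zeta_-^f$, the representations $\zeta_+$, $\zeta_-$, $\zeta$, $\xi$ and $\xi_-$ are pairwise inequivalent, even on $[\cA^f]$.
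\end{exa}

\section{Representations that depend on a partition}\label{sec6}

A \emph{partition} is an $\alpha$-computable sequence $(F_i)_{i\in\IN}$ of pairwise disjoint ring elements with union $\Omega$. For example, enumerate $\cR$ and remove from each set all earlier ones. (The covering condition is stated at the start of \cite[Section~6]{WT14}, though not repeated in the formal definition there. It is needed, as $F_i=\emptyset$ shows.) A partition is \emph{majorising} if from $R$ one can compute $n$ with $R\subseteq F_0\cup\dots\cup F_n$. We do not assume this.

\begin{defi}
Fix a partition. Define $\ov\zeta_+,\ov\zeta_-,\ov\zeta$ like $\zeta_+,\zeta_-,\zeta$, with the numbers $\mu(F_i\cap R\cap A)$, indexed by $(i,R)$, in place of the $\mu(R\cap A)$. With $e(x):=x/(1+x)$, put
\[ \ov d(A,B):=\sum_{i\in\IN}2^{-i}\,e\big(d_{F_i}(A,B)\big). \]
\end{defi}

The barred representations are well-defined because
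\begin{equation}\label{sum}
\mu(R\cap A)=\sum_{i\in\IN}\mu(F_i\cap R\cap A).
\end{equation}
On $[0,\infty)$ the function $e$ is strictly increasing and subadditive, and $0\leq e(x)\leq\min(x,1)$. As the $F_i$ cover $\Omega$, it follows that $\ov d$ is a metric on $[\cA]$.

\begin{thm}\label{partition}
For every partition the following hold.
\begin{enumerate}
\item $\ov\zeta_+\equiv\zeta_+$, \ $\ov\zeta_-\equiv\zeta_-$ \ and \ $\ov\zeta\equiv\zeta$.
\item $([\cA],\ov d)$ with the dense set $[\cR]$ is a computable metric space, and its Cauchy representation $\ov\xi_C$ satisfies $\ov\xi_C\equiv\ov\zeta\equiv\zeta$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Unbarred names yield barred ones, since the ring element $F_i\cap R$ can be computed from $(i,R)$. Conversely, the terms in \eqref{sum} are non-negative, so $\ov\zeta_+\leq\zeta_+$. By \eqref{dual}, complementation also exchanges $\ov\zeta_+$ with $\ov\zeta_-$, so $\ov\zeta_-\leq\zeta_-$. Together these give $\ov\zeta\leq\zeta$.

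(2) The terms of $\ov d$ with $i>n$ add up to at most $2^{-n}$. So for $G:=F_0\cup\dots\cup F_n$,
\begin{equation}\label{tail}
\ov d(A,S)\leq d_G(A,S)+2^{-n},
\end{equation}
and $[\cR]$ is dense by Lemma~\ref{dense}.

From a $\zeta$-name of $[A]$ we compute every $d_{F_i}(A,S)$ by \eqref{ident}, and hence $\ov d(A,S)$ by the same tail bound. For $A\in\cR$ a $\zeta$-name can be computed from an $\alpha$-name, so the metric space is computable. For arbitrary $A$, \eqref{search} now gives $\zeta\leq\ov\xi_C$.

Conversely, given $i$ and a rational $\eps>0$, a Cauchy name of $[A]$ provides $S$ with $\ov d(A,S)<2^{-i}e(\eps)$. Then $d_{F_i}(A,S)<\eps$. By \eqref{ineq}, the computable number $\mu(F_i\cap R\cap S)$ is within $\eps$ of $\mu(F_i\cap R\cap A)$. So $\ov\xi_C\leq\ov\zeta$, and (1) closes the cycle.
\end{proof}

\section{Summary and comparison with earlier work}\label{sec7}

Theorems~\ref{finite} and~\ref{partition} give the four classes displayed in the introduction, and Theorem~\ref{degree} gives the degrees of the translations. Example~\ref{five} shows that the classes differ in general, and that $\xi_-$ can form a fifth.

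Admissibility follows as in \cite{WT14}. A representation of a $T_0$-space is admissible if it is continuous and every continuous representation can be translated to it continuously. If subsets $U_0,U_1,\ldots$ separate the points of $X$, then naming $x$ by the lists of $\{n\mid x\in U_n\}$ is admissible for the topology they generate \cite{KW85}, \cite[Section~3.2]{Wei00}. Up to recoding, $\zeta_+$, $\zeta_-$, $\zeta$, $\xi$ and $\xi_-$ have this form, with one set $U_n$ for each inequality that a name may list. Admissibility is invariant under $\equiv$, so all the representations above are admissible.

The only earlier proof of the classification that we know is the one in \cite{WT14}. The main simplification concerns $\ov\zeta\leq\ov\xi_C$. There, $A$ is cut into the pieces $F_i\cap A$, and the name of each piece is translated successively to $\zeta$, $\xi_-$ and $\xi_C$. The approximants of the pieces are then glued together under an error budget. (This route uses the false reduction $\xi_-\leq\xi_C$, but can be repaired by going through $\xi_+$.) Here no approximant is constructed: by \eqref{ident} the distance from $A$ to \emph{every} ring element is computable, so a search suffices.

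There are three further savings. The same identity replaces the separate argument in \cite[Lemma~3.6]{WT14} that names determine classes. Density is obtained without Carath\'eodory's outer measure. Finally, majorising partitions served to make the sum \eqref{sum} finite; this is unnecessary for lower bounds, and upper bounds follow by complementation.

Several ingredients are borrowed. The proof of Theorem~\ref{finite}(1), including \eqref{ident} for $G=\Omega$, is essentially that of \cite{WT14}. So are the use of \eqref{ineq} for $\ov\xi_C\leq\ov\zeta$ and, in outline, the proof of Theorem~\ref{degree}. In the latter, coding the input into the query is the usual way of showing that a problem is a cylinder in the sense of \cite{BG11}. It replaces the fact, quoted in \cite{WT14}, that $f\leq_W\CE$ implies $f\leq_{sW}\CE$. Lemma~\ref{dense} is classical; see \cite[\S13]{Hal50}. Identity \eqref{ident} is the expansion of $\|1_A-1_S\|^2$ in $L^2(G)$, and its use parallels the recovery of a vector in a Hilbert space from its Fourier coefficients and its norm \cite{BY06}. Wu \cite{Wu10} announced that a related Cauchy representation is independent of the partition, for infinite measures and certain majorising partitions.

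Our argument also covers two representations of Wu and Ding whose equivalence with $\ov\zeta$ is asserted without a full proof in \cite[Section~7]{WT14}. We take them in the form described there.
\begin{itemize}
\item Put $C_j:=\bigcup_{i<j}F_i$. A $\delta_{\mathbb T_3}$-name of $[A]$ \cite{WD06} lists all $(S,j)$ with $d_{C_j}(A,S)<2^{-j}$. By \eqref{ident}, $\zeta\leq\delta_{\mathbb T_3}$. By Lemma~\ref{dense} every $j$ occurs in the list, and by \eqref{ineq} an entry with $j>i$ gives $\mu(F_i\cap R\cap A)$ to within $2^{-j}$. So $\delta_{\mathbb T_3}\leq\ov\zeta$.
\item If all $\mu(F_i)$ are positive, $\delta_{\mathbb D_1}$ \cite{WD05} is the Cauchy representation for the metric $\sum_i2^{-i}d_{F_i}/\mu(F_i)$. The proof of Theorem~\ref{partition}(2) applies with two changes. In \eqref{tail}, multiply $d_G$ by $\max_{i\leq n}1/\mu(F_i)$. In the last step, replace $e(\eps)$ by a positive rational below $\eps/\mu(F_i)$.
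\end{itemize}
Hence both are equivalent to $\zeta$, whether or not the partition is majorising.

\end{document}
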